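\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\AN}{\mathbb{A}^n_\C}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\den}{den}

\begin{document}

\title[A short proof of a uniform effective Andr\'e--Oort result]{A short proof of Fowler's uniform effective Andr\'e--Oort result}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 14G35}

\begin{abstract}
Fowler has explicitly bounded the isolated special points of a hypersurface $a_1 z_1^m + \ldots + a_n z_n^m = b$ in $Y(1)^n$, in terms of $m$, $n$, and the degree $d$ of the field of coefficients.
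We give a short proof of this theorem, in which a pigeonhole argument reduces an equation in $n$ singular moduli to a question about two of them.
The resulting bound, $\abs{\Delta}^{1/2} \leq \exp(10^{16}(n+1)^{16}d^4)$, is smaller than the original and does not depend on $m$.
The same argument covers equations which also involve roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

The Andr\'e--Oort conjecture describes how a subvariety of a Shimura variety meets the special points.
We are concerned with the Shimura variety $Y(1)^n \cong \AN$.
Its special points are the $n$-tuples of \textit{singular moduli}, that is, of $j$-invariants of CM elliptic curves.
A singular modulus is measured by its \textit{discriminant}, which is that of the endomorphism ring of the curve.

For a subvariety $V \subset \AN$, write $V^\mathrm{sp}$ for the union of its special subvarieties of positive dimension.
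Pila \cite[Theorem~13.2]{Pila11} showed that, for a hypersurface $V$ over a number field, the discriminants of the special points in $V \setminus V^\mathrm{sp}$ are bounded in terms of $n$, the degree of $V$, and the degree of the field.
His argument is ineffective.
Fowler \cite[Theorem~1.2]{Fowler26b} recently obtained the explicit bound
\begin{equation}\label{eq:Fowler}
\abs{\Delta}^{1/2} \leq \exp(10^{33} 10^{13n} (d!)^{12} m^4)
\end{equation}
when $V$ is given by $a_1 z_1^m + \ldots + a_n z_n^m = b$ over a field of degree at most $d$.
The purpose of this article is to give a simpler proof.

\subsection{Main results}

We prove Fowler's theorem in the following form.

\begin{thm}\label{thm:main}
Let $m, n, d \in \Z_{>0}$, and let $V \subset \AN$ be a hypersurface
\[ a_1 z_1^m + \ldots + a_n z_n^m = b \]
whose coefficients lie in a number field of degree at most $d$.
Then the discriminants $\Delta_1, \ldots, \Delta_n$ of the coordinates of any special point of $V \setminus V^\mathrm{sp}$ satisfy
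\[ \max_{1 \leq i \leq n} \abs{\Delta_i}^{1/2} \leq \exp(10^{16} (n+1)^{16} d^4). \]
\end{thm}

This implies \eqref{eq:Fowler}, because $(n+1)^{16} \leq 2^{16n} < 10^{5n}$.
It also shows that the bound can be made independent of $m$, a possibility raised in \cite[\S3.1]{Fowler26a}.

Roots of unity may be added to the equation without any change to the argument.

\begin{thm}\label{thm:mixed}
Let $m, d \in \Z_{>0}$ and $n, l \in \Z_{\geq 0}$.
Suppose that singular moduli $x_1, \ldots, x_n$ and roots of unity $\zeta_1, \ldots, \zeta_l$ satisfy
\[ a_1 x_1^m + \ldots + a_n x_n^m + b_1 \zeta_1 + \ldots + b_l \zeta_l + c = 0, \]
with coefficients in a number field $K$ of degree at most $d$.
Assume that:
\begin{enumerate}
\item $\sum_{k \,:\, x_k = x_i} a_k \neq 0$ for every $i \in \{1, \ldots, n\}$;
\item $\sum_{k \in J} b_k \zeta_k \neq 0$ for every non-empty $J \subset \{1, \ldots, l\}$.
\end{enumerate}
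Put $B = 10^{16} (n+1)^{16} (l+1)^4 d^4$.
Then the discriminant $\Delta_i$ of each $x_i$ satisfies $\abs{\Delta_i}^{1/2} \leq e^B$, and each $\zeta_k$ has order at most $e^{(4n+1)B}$.
\end{thm}

The non-degenerate tuples of \cite[Definition~1.3]{Fowler26b} satisfy (1) and (2).
So Theorem~\ref{thm:mixed} contains the other main result of that paper, \cite[Theorem~1.4]{Fowler26b}, again with smaller bounds.

\subsection{Previous effective results and the present proof}

Effective Andr\'e--Oort for plane curves is due to K\"uhne \cite{Kuhne12} and to Bilu, Masser, and Zannier \cite{BMZ13}.
In higher dimension, Bilu and K\"uhne \cite{BK20} treated linear subvarieties, and Binyamini \cite{Binyamini20} treated a class of hypersurfaces which includes ours.
The bounds in these results depend on the height of the equations.
K\"uhne \cite[Theorem~4]{Kuhne13} removed this dependence for certain curves.

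Fowler's proof of \eqref{eq:Fowler} begins by extending the height-dependent theorem of Bilu and K\"uhne to $m$th powers.
This goes through three successive cases: one discriminant, one CM field, and several CM fields.
It involves an induction which eliminates one conductor at a time, companion results on the fields generated by partial sums, and K\"uhne's theorem \cite{Kuhne21} on the ring class fields of several quadratic fields.
The dependence on the height is then removed by Cramer's rule, together with the fact that a singular modulus has height $o(\abs{\Delta}^{1/2})$.

We keep this last idea and dispense with the whole of the height-dependent theorem.
Cramer's rule shows that no conjugate of the equation can contain one singular modulus much larger than all the others.
So, if $x_i$ has nearly maximal discriminant, then any embedding which sends $x_i$ to its largest conjugate does the same for some other $x_k$.
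By the pigeonhole principle, one such $x_k$ has degree at most $n$ over $\Q(x_i)$.
This is the new step.
After it, only two ring class fields need to be compared at a time, and no term is ever eliminated from the equation.

The other ideas are known.
Propositions~\ref{prop:cramer} and \ref{prop:height} are variants of \cite[Propositions~2.1 \& 2.6]{Fowler26b}; for the second, see also \cite[Lemma~3]{Kuhne13}.
In Proposition~\ref{prop:pair}, the comparison of conductors is close to \cite[\S3, Step~3]{BK20}.
The treatment of distinct CM fields goes back to Andr\'e \cite{Andre98} and Edixhoven \cite[\S3]{Edixhoven98}, and K\"uhne \cite{Kuhne13} brought Tatuzawa's theorem into this setting.
We prove all three propositions in full, and use no result of \cite{Fowler26b}.

Like Fowler, we quote the class number bounds of Goldfeld--Gross--Zagier and of Tatuzawa.
An input of this kind is unavoidable, since the case $n = 1$ of Theorem~\ref{thm:main} is itself an effective lower bound for class numbers.
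Since \cite{Fowler26b} appeared, a preprint of OpenAI \cite{OpenAI26} has announced the effective exclusion of Landau--Siegel zeros; see also \cite{Guo26, Pila26}.
Together with \cite[Theorem~1]{Binyamini20}, this makes Pila's theorem effective in general.
That route rests on point counting and equidistribution, with constants which are not computed in \cite{Binyamini20}, so it does not as it stands give \eqref{eq:Fowler}.
We do not rely on these preprints, but see Remark~\ref{rmk:poly}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} states the results we quote and proves two height estimates.
Section~\ref{sec:pairs} deals with pairs of singular moduli.
The pigeonhole argument and the proof of Theorem~\ref{thm:main} are in Section~\ref{sec:unif}, and Theorem~\ref{thm:mixed} is deduced in Section~\ref{sec:mixed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heights}

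We regard $\alg$ as a subfield of $\C$, and write $h$ for the absolute logarithmic Weil height \cite[\S1.5]{BG06}.
It is Galois invariant, vanishes on roots of unity, and satisfies $h(\alpha^m) = m h(\alpha)$ and $\log^+ \abs{\alpha} \leq [\Q(\alpha) : \Q] \, h(\alpha)$.

\begin{prop}\label{prop:cramer}
Let $K$ be a number field of degree at most $d$.
Let $N \geq 2$ and $u_1, \ldots, u_N \in \alg$, and put $H = \log N + h(u_1) + \ldots + h(u_N)$.
If $u_i$ is a $K$-linear combination of the $u_k$ with $k \neq i$, then
\[ \abs{\sigma u_i} \leq e^{dNH} \max_{k \neq i} \abs{\sigma u_k} \quad \mbox{for every } \sigma \in \Gal(\alg/\Q). \]
\end{prop}

\begin{proof}
We may assume that $u_i \neq 0$.
After renumbering, $i = N$ and
\[ u_N = c_1 u_1 + \ldots + c_r u_r, \]
where $1 \leq r < N$, the $c_k$ lie in $K$, and $u_1, \ldots, u_r$ are linearly independent over $K$.
These $r$ numbers are part of a basis of a finite extension of $K$, and a basis has non-zero discriminant.
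Hence there are $\tau_1, \ldots, \tau_r \in \Gal(\alg/K)$ with $\det(\tau_s u_k)_{s, k \leq r} \neq 0$.

By Cramer's rule, each $c_k$ is a quotient of two $r \times r$ minors of the $r \times N$ matrix $(\tau_s u_t)$.
At a place $v$ of a number field containing the entries, every such minor has absolute value at most
\[ \max\{1, \abs{r!}_v\} \prod_{s, t} \max\{1, \abs{\tau_s u_t}_v\}. \]
Taking logarithms and summing over $v$ with the usual weights, we get
\[ h(c_k) \leq \log r! + r \sum_{t=1}^N h(u_t) \leq (N-1) H. \]
Thus $\abs{\sigma c_k} \leq e^{d(N-1)H}$.
Since $r \leq e^H$, the triangle inequality completes the proof.
\end{proof}

\subsection{Singular moduli}

\subsubsection{Basic properties}

Let $x$ be a singular modulus of discriminant $\Delta$.
We write
\[ \delta(x) = \abs{\Delta}^{1/2} \quad \mbox{and} \quad F_x = \Q(\sqrt{\Delta}). \]
The number $x$ is an algebraic integer whose degree is the class number $\cl(\Delta)$, and its conjugates are all the singular moduli of discriminant $\Delta$ \cite[Theorem~11.1 \& Proposition~13.2]{Cox22}.

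Let $F = F_x$ have discriminant $D$, and write $\Delta = f^2 D$.
Then $F(x)$ is the ring class field $F[f]$ of conductor $f$.
It is Galois over $\Q$, and $\Gal(F[f]/F)$ is isomorphic to the class group of discriminant $\Delta$.
An automorphism which is non-trivial on $F$ acts on this abelian group, by conjugation, as inversion \cite[Lemma~9.3 \& Theorem~11.1]{Cox22}.
For $f, g \in \Z_{>0}$ with $\gcd(f, g) = t$, we have
\begin{equation}\label{eq:rcf}
F[f] \cap F[g] = F[t] \quad \mbox{and} \quad [F[g] : F[t]] \geq \tfrac{1}{3} \varphi(g/t),
\end{equation}
by \cite[\S2.5]{BK20} and the class number formula \cite[Corollary~7.28]{Cox22} respectively.
Here $\varphi$ is Euler's function, which satisfies $k \leq 2 \varphi(k)^2$.

\subsubsection{Class number bounds}

By genus theory \cite[Proposition~3.11]{Cox22}, the $2$-torsion subgroup of the class group has order at most $2^{\omega}$, where $\omega$ counts the primes dividing $\Delta$.
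Only six primes are smaller than $2^4$, so
\begin{equation}\label{eq:genus}
2^{\omega} \leq 64 \abs{\Delta}^{1/4} = 64 \, \delta(x)^{1/2}.
\end{equation}

Oesterl\'e's explicit form \cite{Oesterle85} of the theorem of Goldfeld \cite{Goldfeld76} and Gross--Zagier \cite{GZ86} gives $\abs{\Delta}^{1/2} \leq 2 \cl(\Delta)^2 \exp(21000 \cl(\Delta)^2)$ for every $\Delta$; see \cite[Proposition~2.7]{Fowler26a}.
In particular,
\begin{equation}\label{eq:GGZ}
\log \delta(x) \leq 13^4 \cl(\Delta)^2.
\end{equation}

Tatuzawa's theorem \cite{Tatuzawa51}, in the form \cite[(17)]{BK20}, says that there is at most one imaginary quadratic field, called \textit{exceptional}, such that
\begin{equation}\label{eq:Tat}
\cl(\Delta) > (7.4 \times 10^{-4}) \, \delta(x)^{5/6}
\end{equation}
fails for some singular modulus $x$ with that CM field.

\subsubsection{Archimedean and height bounds}

The conjugates of $x$ are the numbers $j((-b + \sqrt{\Delta})/2a)$, one for each reduced primitive positive definite form $(a, b, c)$ of discriminant $\Delta$.
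Such a form has $-a < b \leq a$ and $3a^2 \leq \abs{\Delta}$.
We write $\den(x)$ for the coefficient $a$ of the form belonging to $x$.
Exactly one singular modulus of each discriminant has $\den(x) = 1$; it is called \textit{dominant}.

By \cite[Lemma~1]{BMZ13}, the numbers $\abs{x}$ and $\exp(\pi \delta(x)/\den(x))$ differ by at most $2079$.
Since $\delta(x)/\den(x) \geq \sqrt{3}$ and $e^{\pi \sqrt{3}} > 230$, it follows that
\begin{equation}\label{eq:upper}
\log^+ \abs{x} \leq \frac{\pi \delta(x)}{\den(x)} + 3 \leq \frac{5 \delta(x)}{\den(x)}.
\end{equation}
Since $e^{3\pi} > 12000$, it also follows that
\begin{equation}\label{eq:lower}
\log \abs{x} \geq \pi \delta(x) - 1 \quad \mbox{if $x$ is dominant and } \delta(x) \geq 3.
\end{equation}

\begin{prop}\label{prop:height}
If $x$ is a singular modulus with $\delta(x) \leq X$, then
\[ [\Q(x) : \Q] \leq X^2 \quad \mbox{and} \quad h(x) \leq \frac{130 X}{(\log X)^{1/4}}. \]
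\end{prop}

\begin{proof}
At most $a$ reduced forms of discriminant $\Delta$ have first coefficient $a$, because $b \equiv \Delta \bmod 2$.
So at most $a^2$ of them have first coefficient $\leq a$.
This gives the first bound.
It also shows that, when the forms are listed by increasing first coefficient, the $k$th has $a \geq \sqrt{k}$.
As $x$ is an algebraic integer, \eqref{eq:upper} and \eqref{eq:GGZ} give
\[ h(x) \leq \frac{5 \delta(x)}{\cl(\Delta)} \sum_{k=1}^{\cl(\Delta)} \frac{1}{\sqrt{k}} \leq \frac{10 \, \delta(x)}{\cl(\Delta)^{1/2}} \leq \frac{130 \, \delta(x)}{(\log \delta(x))^{1/4}}. \]
Finally, $t/(\log t)^{1/4}$ is increasing for $t \geq \sqrt{3}$.
\end{proof}

\subsection{Special subvarieties}\label{subsec:special}

The special subvarieties of $\AN$ are the irreducible components of the loci cut out by modular equations $\Phi_r(z_i, z_k) = 0$, where possibly $i = k$.
We have $\Phi_1(z, w) = z - w$, and each singular modulus is a root of the non-zero polynomial $\Phi_r(z, z)$ for some $r \geq 2$ \cite[\S13]{Cox22}.
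Hence a non-empty set defined by equations $z_i = z_k$ and $z_i = x_i$, with the $x_i$ singular moduli, is special.
Theorem~\ref{thm:main} needs nothing more about special subvarieties.

\section{Pairs of singular moduli}\label{sec:pairs}

Suppose that two discriminants are large and close together, but not equal.
We show that a singular modulus of one can have small degree over a singular modulus of the other only in the following situation.

\begin{prop}\label{prop:pair}
Let $n \in \Z_{>0}$, and let $x, y$ be singular moduli such that
\[ [\Q(x, y) : \Q(x)] \leq n, \qquad 0 < \left\lvert \frac{\delta(x)}{\delta(y)} - 1 \right\rvert < \frac{1}{18 n^2}, \qquad \delta(y) \geq 10^{16} n^3. \]
Then $F_y$ is exceptional and $F_x$ is not.
\end{prop}

\begin{proof}
Suppose first that $F_x = F_y = F$.
Let $f, g$ be the conductors of $x, y$, and let $t = \gcd(f, g)$.
By \eqref{eq:rcf},
\[ n \geq [F(x, y) : F(x)] = [F[g] : F[t]] \geq \tfrac{1}{3} \varphi(g/t), \]
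so $g/t \leq 18 n^2$.
But $f/g = \delta(x)/\delta(y) \neq 1$, and so $\abs{f/g - 1} \geq t/g \geq 1/(18n^2)$, contrary to hypothesis.

Thus $F_x \neq F_y$, and we may choose $\tau \in \Gal(\alg/F_x)$ which is non-trivial on $F_y$.
Let $\sigma \in \Gal(\alg/F_x F_y)$.
The commutator $\sigma \tau \sigma^{-1} \tau^{-1}$ fixes $x$, because $F_x(x)/F_x$ is abelian.
On $F_y(y)$ it agrees with $\sigma^2$, because $\tau$ acts by inversion.
Hence $\sigma^2 y$ is conjugate to $y$ over $\Q(x)$.

The restrictions of these $\sigma$ form a subgroup $A$ of index at most $2$ in $\Gal(F_y(y)/F_y)$, and distinct elements of $A$ take distinct values at $y$.
So $A$ contains at most $n$ squares.
Writing $\Delta$ for the discriminant of $y$, we deduce from \eqref{eq:genus} that
\[ \cl(\Delta) \leq 2 \, \# A \leq 2n \, \# A[2] \leq 128 \, n \, \delta(y)^{1/2}. \]
If $F_y$ were not exceptional, then \eqref{eq:Tat} would give $\delta(y)^{1/3} < 2 \times 10^5 n$, contradicting $\delta(y) \geq 10^{16} n^3$.
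So $F_y$ is exceptional, and the different field $F_x$ is not.
\end{proof}

\section{Uniform Andr\'e--Oort}\label{sec:unif}

\subsection{Linear dependencies}

Both main results follow from the next theorem.

\begin{thm}\label{thm:dep}
Let $m, n, N, d \in \Z_{>0}$ with $N > n$.
Let $x_1, \ldots, x_n$ be pairwise distinct singular moduli.
Put $u_i = x_i^m$ for $i \leq n$, and let $u_{n+1}, \ldots, u_N$ be roots of unity.
Suppose that
\[ c_1 u_1 + \ldots + c_N u_N = 0, \]
where the $c_i$ lie in a number field of degree at most $d$ and $c_1, \ldots, c_n$ are non-zero.
Then
\[ \max_{1 \leq i \leq n} \delta(x_i) \leq \exp(10^{16} n^{12} N^4 d^4). \]
\end{thm}

\begin{proof}
Put $X = \max_i \delta(x_i)$ and $\eps = 1/(40 n^2)$.
Suppose, for a contradiction, that
\[ (\log X)^{1/4} > 10^4 n^3 N d. \]
In particular, $\eps X > \eps \log X > 10^{14} d N^2$ and $X/2 > 10^{16} n^3$.

\medskip
\textit{Step 1: no singular modulus is much larger than the other terms.}
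By Proposition~\ref{prop:height},
\[ dN \Big( \log N + \sum_{k=1}^N h(u_k) \Big) \leq dN^2 + \frac{130 \, dNmnX}{(\log X)^{1/4}} \leq dN^2 + 0.52 \, m \eps X \leq m \eps X. \]
So Proposition~\ref{prop:cramer} shows that, for all $i \leq n$ and $\sigma \in \Gal(\alg/\Q)$,
\begin{equation}\label{eq:balance}
\abs{\sigma x_i} \leq e^{\eps X} \max_{k \neq i} \abs{\sigma u_k}^{1/m}.
\end{equation}

\medskip
\textit{Step 2: the pigeonhole argument.}
We claim that, if $\delta(x_i) \geq (1 - \eps) X$, then there exists $k \leq n$ such that
\begin{equation}\label{eq:partner}
\delta(x_k) \neq \delta(x_i), \quad \delta(x_k) \geq \delta(x_i) - \eps X, \quad [\Q(x_i, x_k) : \Q(x_i)] \leq n.
\end{equation}

Let $L = \Q(x_1, \ldots, x_n)$.
Exactly $[L : \Q(x_i)]$ embeddings $L \to \C$ send $x_i$ to its dominant conjugate.
Let $\sigma$ be one of them, extended to $\alg$.
By \eqref{eq:lower} and \eqref{eq:balance}, some $k \neq i$ satisfies
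\[ \frac{1}{m} \log \abs{\sigma u_k} \geq \pi \delta(x_i) - 1 - \eps X > 0. \]
Then $u_k$ is not a root of unity, so $k \leq n$, and \eqref{eq:upper} gives
\[ \frac{\delta(x_k)}{\den(\sigma x_k)} \geq \delta(x_i) - \frac{4 + \eps X}{\pi} \geq \delta(x_i) - \eps X > \frac{X}{2}. \]
As $\delta(x_k) \leq X$, we conclude that $\sigma x_k$ is dominant and that $\delta(x_k) \geq \delta(x_i) - \eps X$.
Moreover $\delta(x_k) \neq \delta(x_i)$, since $\sigma x_i$ and $\sigma x_k$ are distinct and both dominant.

Some index $k$ arises in this way from at least $[L : \Q(x_i)]/n$ of our embeddings.
These all send $x_i$ and $x_k$ to their dominant conjugates, so they agree on $\Q(x_i, x_k)$.
Therefore $[L : \Q(x_i)]/n \leq [L : \Q(x_i, x_k)]$, which proves \eqref{eq:partner}.

\medskip
\textit{Step 3: conclusion.}
Choose $x$ among the $x_i$ with $\delta(x) = X$.
Apply Step~2 to $x$ to obtain $y$, which has $\delta(y) \geq (1 - \eps) X$.
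Apply it to $y$ to obtain $z$ (possibly $z = x$).
The numbers $\delta(x), \delta(y), \delta(z)$ lie in $[(1 - 2\eps) X, X]$.
So they exceed $10^{16} n^3$, and the quotient of any two of them differs from $1$ by at most
\[ \frac{2 \eps}{1 - 2 \eps} = \frac{1}{20 n^2 - 1} < \frac{1}{18 n^2}. \]
By \eqref{eq:partner}, Proposition~\ref{prop:pair} applies to both $(x, y)$ and $(y, z)$.
The first pair shows that $F_y$ is exceptional, and the second shows that it is not.
\end{proof}

\begin{remark}\label{rmk:poly}
Suppose that $\cl(\Delta) \geq \kappa \abs{\Delta}^{5/12}$ for all $\Delta$, where $\kappa > 0$.
The exclusion of Landau--Siegel zeros makes such a $\kappa$ effective.
The proof of Proposition~\ref{prop:height} then gives $h(x) \leq 10 \kappa^{-1/2} X^{7/12}$, and the argument above yields the polynomial bound $X \ll_\kappa (n^3 N d)^{12/5}$.
\end{remark}

\subsection{Uniform bounds on special points}

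\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P = (x_1, \ldots, x_n) \in V \setminus V^\mathrm{sp}$ be special.
Partition $\{1, \ldots, n\}$ into classes according to the value of $x_i$.
If $\sum_{i \in I} a_i = 0$ for some class $I$, then $V$ contains the line
\[ \{ z \in \AN : z_i = z_k \mbox{ for } i, k \in I, \mbox{ and } z_i = x_i \mbox{ for } i \notin I \}. \]
This line passes through $P$ and is special by \S\ref{subsec:special}, contradicting $P \notin V^\mathrm{sp}$.

Collecting equal terms therefore gives an equation in $n' \leq n$ pairwise distinct singular moduli, each with a non-zero coefficient.
Now apply Theorem~\ref{thm:dep} with $N = n' + 1$, $u_N = 1$, and $c_N = -b$.
\end{proof}

\section{Mixed uniform Andr\'e--Oort}\label{sec:mixed}

Theorem~\ref{thm:dep} already bounds the singular moduli in Theorem~\ref{thm:mixed}.
For the roots of unity we follow \cite[\S6.3]{Fowler26b} and use a theorem of Evertse \cite{Evertse99}.
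It states that, for $\beta_1, \ldots, \beta_l \in \C^\times$, the equation $\beta_1 \xi_1 + \ldots + \beta_l \xi_l = 1$ has at most $(l+1)^{3(l+1)^2}$ solutions in roots of unity for which no non-empty sub-sum of the left-hand side vanishes.

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
If $n \geq 1$, collect the terms with equal $x_i$.
By (1), Theorem~\ref{thm:dep} applies, with the roots of unity $\zeta_1, \ldots, \zeta_l, 1$ and with $N \leq n + l + 1 \leq (n+1)(l+1)$.
Hence $\delta(x_i) \leq e^B$ for every $i$.

Now let $l \geq 1$.
By Proposition~\ref{prop:height}, the field $L = K(x_1, \ldots, x_n)$ has degree at most $d e^{2nB}$.
It contains $\gamma = b_1 \zeta_1 + \ldots + b_l \zeta_l$.
By (2), the numbers $\gamma, b_1, \ldots, b_l$ are non-zero, and every conjugate of $(\zeta_1, \ldots, \zeta_l)$ over $L$ solves $\sum_k (b_k/\gamma) \xi_k = 1$ with no vanishing sub-sum.
So $[L(\zeta_k) : L] \leq (l+1)^{3(l+1)^2}$ by Evertse's theorem.
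If $\zeta_k$ has order $r$, then
\[ r \leq 2 \varphi(r)^2 \leq 2 [L(\zeta_k) : \Q]^2 \leq 2 d^2 (l+1)^{6(l+1)^2} e^{4nB} \leq e^{(4n+1)B}. \qedhere \]
\end{proof}

\end{document}
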